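\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\nr}{n_{\mathrm r}}
\newcommand{\nt}{n_{\mathrm t}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\fro}[1]{\|#1\|_{\mathrm F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\title{Asymptotic Capacity of 1-Bit MIMO Channels\\ with Clarke--Jakes Fading}
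\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the non-coherent capacity of multi-antenna channels with 1-bit outputs when the fading is a stationary process with the Clarke--Jakes spectrum. Under block fading, the capacity is known to grow logarithmically with the number $\nr$ of receive antennas. We show that under Clarke--Jakes fading, with enough transmit antennas, it grows as $\sqrt{\nr\ln\nr}$ at every signal-to-noise ratio (SNR). Below an absolute SNR threshold, we determine it exactly to first order:
\[
C\sim c_*\,\frac2\pi\,\frac{\snr}{1+\snr}\sqrt{\frac{\nr\ln\nr}{2\pi^2f_D}}\quad\text{nats per channel use},
\]
where $f_D$ is the normalized Doppler frequency and $c_*\approx0.383$ is explicit. At every SNR, this expression is the largest rate of locally white signaling and is within a factor $1+\snr$ of the capacity. We also obtain the dependence on the number of transmit antennas. Without the factor $2/\pi$, all the results hold for the unquantized channel.
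\end{abstract}

\section{Introduction}

A large receive array with coarse analog-to-digital converters is an inexpensive way to serve many transmitters. Such a receiver has to learn the channel from the same quantized samples that carry the data. The relevant limit is therefore the non-coherent capacity, and the basic question is how it grows with the number $\nr$ of receive antennas.

The usual answers rest on the block fading model, in which the channel is redrawn every $T$ symbols. In that model, transmit antennas beyond the $T$th are useless~\cite{MH99}, and the coherence time is regarded as the ceiling on spatial multiplexing~\cite{ZT02,M10}. For 1-bit outputs, low SNR expansions and pilot-based rates appear in~\cite{MN08,J17,L17}. The closest earlier work is that of Yang and Combes~\cite{YC24}, extended in~\cite{YC25}. Using the Bayesian asymptotics of Clarke and Barron, they showed that with at least $T$ transmit antennas the 1-bit capacity is $\frac{T-1}{4}\ln\nr+O(1)$. They evaluated the constant term for $T\le3$ and for vanishing SNR.

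A physical channel varies continuously, and its standard model is the stationary process of Clarke and Jakes~\cite{C68}. Stationary fading has been studied with fixed arrays at high SNR~\cite{L05,ET06} and low SNR~\cite{S09}. For pilot-based schemes it can be matched to block fading~\cite{JL10}, and for large arrays it is mostly treated as a loss, called channel aging~\cite{TH13}. We know of no published determination of its capacity for large $\nr$ under the Clarke--Jakes spectrum, with or without quantization.

This is the problem addressed here. The unknown parameter no longer has a fixed dimension, so the Clarke--Barron theorem does not apply. The capacity turns out to be governed by a formula from high-dimensional statistics.

\setcounter{proposition}{-1}
\begin{proposition}[Spiked Wigner model~\cite{KXZ16,LM19}]
Let $\xi\sim\Nc(0,\Id_N)$ and $Y_{ts}=\lambda\xi_t\xi_s/\sqrt N+Z_{ts}$, $t<s$, with independent standard Gaussian noise. For $\lambda\ge1$, $I(\xi;Y)/N$ converges to
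\begin{equation}
\iota(\lambda):=\ln\lambda+\frac1{4\lambda^2}.
\end{equation}
\end{proposition}

The contributions are as follows.

First, we show that about $\sqrt{\nr\ln\nr}$ simultaneous streams can each carry the rate $\iota(\lambda)$, for an explicit $\lambda$. No pilots are used, and each stream is decoded separately from the spectrum of a weighted output correlation matrix.

Next, we prove a converse for arbitrary inputs. It is within a factor $1+\snr$ of the achievable rate at every SNR. It matches that rate for every SNR below an absolute constant, and for locally white inputs at every SNR. The converse adapts the Guerra interpolation of Krzakala, Xu and Zdeborov\'a~\cite{KXZ16}. Their model has been extended to growing rank~\cite{BKR24} and to variance profiles~\cite{GKKZ22}, for prescribed priors and independent noise. Here the input law and its rank are arbitrary and the noise depends on the input, so we give a direct proof that does not invoke Proposition~0.

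Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the result. Sections~\ref{sec:lb} and~\ref{sec:ub} contain the lower and upper bounds, and Section~\ref{sec:low} shows when they meet. Section~\ref{sec:disc} discusses what remains open. Technical lemmas are proved in the appendix.

\subsubsection*{Notations}
Information is measured in nats. We write $\|\cdot\|$ for the Euclidean and operator norms, $\fro{\cdot}$ and $\|\cdot\|_*$ for the Frobenius and nuclear norms, and $\langle A,B\rangle=\tr(A^\T B)$. The Hadamard and Kronecker products are $\circ$ and $\otimes$. For symmetric $A$ and $J\succeq0$, let $\|A\|_J^2:=\tr(JAJA)$, which is nondecreasing in $J$. A scalar function acts on a symmetric matrix through its eigenvalues, except that $f[A]$ is entrywise. We use $[N]=\{1,\dots,N\}$, $x_+=\max\{x,0\}$, and $a\sim b$ for $a/b\to1$. From now on $n:=\nr$.

\section{Problem formulation}\label{sec:model}

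\subsection{Channel model}

As in~\cite{YC24}, the channel is real and the input is peak limited. Antenna $i\in[n]$ observes
\begin{equation}\label{eq:channel}
y_{it}=\sign\bigl(\sqrt{\snr}\,h_i(t)^\T x_t+z_{it}\bigr),\qquad x_t\in\R^{\nt},\quad\|x_t\|\le1,
\end{equation}
with i.i.d.\ $\Nc(0,1)$ noise. The $n\nt$ fading coefficients are independent stationary centered Gaussian processes, with autocorrelation and spectral density
\begin{equation}
r_k=\mathrm J_0(\omega k),\qquad S(f)=\frac{\ind(|f|<f_D)}{\pi\sqrt{f_D^2-f^2}},
\end{equation}
where $0<f_D<\frac12$ and $\omega:=2\pi f_D$. The \emph{unquantized} channel is \eqref{eq:channel} without the sign. We treat both together by setting $\chi:=2/\pi$ for the 1-bit channel and $\chi:=1$ for the unquantized one.

The Bessel function satisfies $\mathrm J_0(u)^2=\frac{1+\sin2u}{\pi u}+O(u^{-2})$. Hence
\begin{equation}\label{eq:bessel}
r_k=O(k^{-1/2}),\qquad\sum_{k=L}^{L'}r_k^2=\frac{\ln(L'/L)}{2\pi^2f_D}+O(1),\quad 1\le L\le L'.
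\end{equation}

\subsection{Non-coherent communication}

Neither side knows the fading realization. Over $N$ symbols, let $X=[x_1\cdots x_N]$, $Y=[y_{it}]$, $G:=X^\T X$ and $R:=[r_{t-s}]$. Given $X$, the $n$ unquantized output sequences are i.i.d.\ $\Nc(0,\Id+\snr\,R\circ G)$. The fading is ergodic, and the capacity is (see, e.g.,~\cite{K08})
\begin{equation}
C=\lim_{N\to\infty}\frac1N\sup_XI(X;Y)=\sup_N\frac1N\sup_XI(X;Y).
\end{equation}
The second equality holds because mutual information is superadditive over blocks with independent inputs.

A sequence of inputs, indexed by $n$ and with lengths $N\ge n$, is \emph{locally white} if
\begin{equation}\label{eq:white}
\frac1N\sum_{t\le N-k}\E\bigl(G_{t,t+k}-\ind(k=0)\bigr)^2\to0\quad\text{for every fixed }k\ge0.
\end{equation}
Its rate is $I(X;Y)/N$. An example is given by i.i.d.\ vectors uniform on a unit sphere of growing dimension.

\section{Channel capacity}\label{sec:main}

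Define
\begin{equation}
\gamma:=\frac{\snr}{1+\snr},\qquad\Lambda:=\frac{\ln n}{2\pi^2f_D},\qquad P:=\chi\gamma\sqrt{n\Lambda}.
\end{equation}
On $[1,\infty)$, the ratio $\iota(\lambda)/\lambda$ increases up to the root $\lambda_*\approx2.3816$ of $\ln\lambda=1-\frac{3}{4\lambda^2}$ and then decreases. Its maximum is $c_*\approx0.3829$. Let
\begin{equation}
F(m,P):=d\,\iota(P/d),\qquad d=\min\{m,P/\lambda_*\}.
\end{equation}
Then $F(m,P)\le F(m,cP)\le cF(m,P)$ for $c\ge1$.

\begin{theorem}\label{thm:main}
Fix $f_D$ and $\snr>0$. Let $n\to\infty$, and let $\nt$ depend on $n$ in any way such that $\liminf\nt/P>0$. For both the 1-bit and the unquantized channel, the following hold.
\begin{enumerate}
\item[(a)] At every SNR,
\[
(1-o(1))\,F(\nt,P)\le C\le(1+o(1))\,F\bigl(\nt,(1+\snr)P\bigr).
\]
\item[(b)] There is an absolute constant $\snr_0>0$ such that $C\sim F(\nt,P)$ whenever $\snr\le\snr_0$.
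\item[(c)] At every SNR, every locally white sequence of inputs has rate at most $(1+o(1))F(\nt,P)$, and i.i.d.\ spherical inputs attain this rate.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\nt\ge P/\lambda_*$. Then $C$ is of order $\sqrt{n\ln n}$ at every SNR. For $\snr\le\snr_0$ we have $C\sim c_*P$. In that range, a 1-bit receiver with $\frac{\pi^2}{4}n$ antennas has the same capacity, to first order, as an unquantized receiver with $n$ antennas.
\end{corollary}

\begin{remark}
The factor $\pi^2/4$ was found in~\cite{L17} for achievable rates of pilot-based linear receivers at low SNR. Here it compares capacities. Our proof gives only the small value $\snr_0=10^{-4}$, which we have not optimized.
\end{remark}

\section{Lower bound}\label{sec:lb}

\subsection{Input distribution}

Let
\[
d:=\lfloor\min\{\nt,P/\lambda_*\}\rfloor,\qquad N:=\lfloor n/\ln^4n\rfloor,\qquad L:=\lceil\sqrt n\ln n\rceil.
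\]
Let $\Xi=[\xi_1\cdots\xi_N]\in\R^{d\times N}$ have i.i.d.\ $\Nc(0,1)$ entries, and send $x_t=\xi_t/\|\xi_t\|$ on $d$ antennas. Each row of $\Xi$ is one stream. Denote the first row by $\zeta^\T$. The rows are independent and play symmetric roles, so
\begin{equation}\label{eq:streams}
I(X;Y)=I(\Xi;Y)\ge d\,I(\zeta;Y).
\end{equation}

\subsection{Receiver}

Let $w_{it}$ be the unquantized output divided by $\sqrt{1+\snr}$. Given $X$, it is standard Gaussian. Let $\psi$ be bounded and odd with $\E\psi(w_{it})^2=1$, and put $\chi_\psi:=(\E w_{it}\psi(w_{it}))^2$. For the 1-bit channel, take $\psi=\sign$, so that $\chi_\psi=\chi$. For the unquantized channel, take a clipped and rescaled identity, so that $\chi_\psi$ is as close to $\chi$ as we wish.

With $D_i:=\diag(\psi(w_{i1}),\dots,\psi(w_{iN}))$, the receiver computes
\begin{equation}
A:=\frac1{\sqrt n}\sum_{i=1}^nD_i\tilde RD_i,\qquad\tilde R_{ts}:=\frac{r_{t-s}}{\sqrt\Lambda}\,\ind(|t-s|\ge L).
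\end{equation}
Passing to a subsequence, we may assume that $\lambda_n:=\chi_\psi\gamma\sqrt{n\Lambda}/d$ tends to a finite $\lambda\ge1$.

Let $\mu_0$ be the semicircle law on $[-2,2]$. Its Stieltjes transform $m(z)=\int(z-u)^{-1}\mu_0(\mathrm du)$ satisfies $(z-m)m=1$. Let $\mu_\lambda$ be the probability measure with Stieltjes transform $1/(z-\lambda-m(z))$. It has mean $\lambda$ and is supported on $[-2,2]\cup\{\lambda+\lambda^{-1}\}$.

\begin{lemma}\label{lem:spectrum}
For every bounded continuous function $k$,
\[
\frac1N\E\tr k(A)\to\int k\,\mathrm d\mu_0,\qquad\frac1N\E\,\zeta^\T k(A)\zeta\to\int k\,\mathrm d\mu_\lambda.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:spectrum}.
\end{proof}

\subsection{Achievable rate}

Fix $\delta>0$. Let $k(u)=\lambda(\lambda+\lambda^{-1}-u)+\delta$ on $[-2,\lambda+\lambda^{-1}]$, extended continuously by constants. Bound $h(\zeta\,|\,Y)$ by the cross entropy with $\Nc(0,k(A)^{-1})$. This gives
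\[
\frac1NI(\zeta;Y)\ge\frac12\Bigl(1-\frac1N\E\,\zeta^\T k(A)\zeta+\frac1N\E\tr\ln k(A)\Bigr).
\]
We have $\int k\,\mathrm d\mu_\lambda=1+\delta$. For $z\ge2$, $\int\ln(z-u)\mu_0(\mathrm du)=-\ln m(z)+m(z)^2/2$, and $m(\lambda+\lambda^{-1})=\lambda^{-1}$. Hence $\int\ln k\,\mathrm d\mu_0\ge2\ln\lambda+\frac1{2\lambda^2}$. Lemma~\ref{lem:spectrum} now gives
\[
\liminf\frac1NI(\zeta;Y)\ge\iota(\lambda)-\delta/2.
\]
Let $\delta\to0$ and $\chi_\psi\to\chi$, and use \eqref{eq:streams}. Since $N=o(n)$, superadditivity extends the bound to every length of at least $n$ symbols. We have proved the following.

\begin{proposition}[Capacity lower bound]\label{prop:lb}
At every SNR, i.i.d.\ inputs uniform on the unit sphere of $\R^d$ have rate at least $(1-o(1))F(\nt,P)$.
\end{proposition}

\section{Upper bound}\label{sec:ub}

Fix $0<\epsilon\le\min\{1,\snr\}/10$. In this section, $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$. They may depend on $\snr$, $f_D$ and $\epsilon$, but not on $N$, $\nt$ or the input law. A term is \emph{negligible} if it is $o(NP)$. For instance, $N\sqrt n\ln\ln n$ is negligible.

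\subsection{Decomposition of the fading}

Let $K$ be a large integer that does not depend on $n$, and put
\[
\ell_0:=\lfloor\sqrt n/\ln n\rfloor,\qquad\ell:=K\lceil\sqrt n\ln^3n\rceil.
\]
Divide time into \emph{cells} $b$ of $K$ symbols and \emph{frames} $B$ of $\ell$ symbols, and let $B(t)$ be the frame of $t$. A subscript $b$ denotes restriction to a cell. A matrix is \emph{cell-diagonal} if its entries between different cells vanish. We assume that $\ell$ divides $N$. For $N\ge n$, padding the input with zeros achieves this at a relative cost $o(1)$.

\begin{lemma}\label{lem:kernel}
For $K$ large enough, and then $n$ large enough, $R=R_1+R_2+R_3$ with $R_j=[r^{(j)}_{t-s}]\succeq0$ and the following properties.
\begin{enumerate}
\item[(i)] $r^{(2)}_0=O(n^{-1/4})$, $r^{(3)}_0=O(n^{-1/2})$, and $\sum_{|k|>\ell_0}(r^{(1)}_k)^2=O(\ln\ln n)$.
\item[(ii)] There is a cell-diagonal $R_0$ with $0\preceq R_0\preceq R_1+\frac{\epsilon}{\snr}\Id$. Its diagonal entries are at most $1+\epsilon$, and its trace on each cell is at least $(1-2\epsilon)K$.
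\item[(iii)] There are linear maps $U_B$, $B\in\mathbb Z$, from $\R^2$ to a real Hilbert space with $\sum_{B'}\|U_B^\T U_{B'}\|^2\le1$ such that the following holds. Put $e_t:=(\cos\omega t,\sin\omega t)^\T$, $g_t:=U_{B(t)}e_t$ and $\bar R_{ts}:=\langle g_t,g_s\rangle$. Then, uniformly in $t$, $B$ and $v\in\R^2$,
\begin{align}
\sum_{s\in\mathbb Z}\bigl(r^{(2)}_{t-s}-\sqrt\Lambda\,\bar R_{ts}\bigr)^2&=O(1),\label{eq:approx}\\
\sum_{s\in\mathbb Z}\langle g_s,U_Bv\rangle^2&=(1+o(1))\|v\|^2.\label{eq:frame}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:kernel}.
\end{proof}

The component $R_1$ has almost all the power and acts as noise, while $R_3$ is too weak to matter. The information passes through $R_2$. By \eqref{eq:frame}, $\sum_{s\in\mathbb Z}\bar R_{ts}^2=1+o(1)$. All operators on the Hilbert space used below have finite rank.

\subsection{Side information}

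A genie gives the receiver a variable $\Wc=(\Wc_1,\Wc_2,\Wc_3)$, generated from $X$ independently of the channel.

The first part $\Wc_1$ consists of the entries $G_{ts}$ with $|t-s|\le\ell_0$, rounded to multiples of $1/n$. Define
\begin{equation}
\Gamma_b:=\E[G_b\,|\,\Wc_1],\quad\Sigma_b:=\Id+\snr\,R_{1,b}\circ\Gamma_b,\quad V_b:=(1-3\epsilon)\Id+\snr\,R_{0,b}\circ\Gamma_b.
\end{equation}
The entries of $\Gamma_b$ are within $1/n$ of those of $G_b$. By the Schur product theorem, $\Sigma_b-V_b\succeq2\epsilon\Id$.

Let $\mathcal J_b(u)$ be the Fisher information matrix at $\vartheta=0$ of the observation $\sign(u+\vartheta+v)$, where $v\sim\Nc(0,V_b)$ and $u\in\R^K$ is known. For the unquantized channel, omit the sign. Let $\bar J_b$ be the mean of $\mathcal J_b(u)$ over $u\sim\Nc(0,\Sigma_b-V_b)$.

The sign of a Gaussian variable with variance $\tau$ has Fisher information at most $2/(\pi\tau)$ about its mean. Revealing part of the noise cannot decrease Fisher information. We may reveal all of $v$ except a white component of variance $1-3\epsilon$, or all its coordinates except the $t$th. These two choices give
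\begin{equation}\label{eq:fisher}
\mathcal J_b(u)\preceq\frac{\chi}{1-3\epsilon}\Id,\qquad\mathcal J_b(u)_{tt}\le\chi\,(V_b^{-1})_{tt}.
\end{equation}
Now fix a constant $j>0$ and a cell-diagonal matrix $J$, depending only on $\Wc_1$, such that
\begin{equation}\label{eq:adm}
\bar J_b\preceq jJ_b,\qquad\tfrac12\Id\preceq J_b\preceq(1+2\,\snr)\Id.
\end{equation}
Two choices will be made later.

The second part $\Wc_2$ consists of a standard Gaussian matrix $\Psi_0$ with $\lceil\sqrt n\rceil$ rows and the vectors $\Psi_0x_t+z'_t$, where the $z'_t$ are independent and standard Gaussian. For $t\ne s$, the inner product of two such vectors, divided by $\lceil\sqrt n\rceil$, estimates $G_{ts}$ without bias and with variance at most $5/\sqrt n$. So for any $\Zc$ that includes $\Wc$, the error $\Delta:=G-\E[G\,|\,\Zc]$ satisfies
\begin{equation}\label{eq:delta}
|\Delta_{ts}|\le1/n\ \text{ if }|t-s|\le\ell_0,\qquad\E\Delta_{ts}^2\le5/\sqrt n\ \text{ for all }t,s.
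\end{equation}

For the third part, we reduce the dimension to $D:=\min\{\nt,\lceil\sqrt n\ln n\rceil\}$ by a Johnson--Lindenstrauss projection. If $D=\nt$, let $x'_t:=x_t$. Otherwise, let $x'_t:=\|x_t\|\Psi x_t/\|\Psi x_t\|$, with $\Psi\in\R^{D\times\nt}$ standard Gaussian and $x'_t=0$ if $x_t=0$. A Gaussian sample correlation has mean square error $O(1/D)$. In both cases, the Gram matrix $G'$ of the $x'_t$ therefore satisfies
\begin{equation}\label{eq:JL}
\E(G'_{ts}-G_{ts})^2=O\bigl(1/(\sqrt n\ln n)\bigr).
\end{equation}
The variable $\Wc_3$ consists of $\Psi$ and, for each frame $B$, the $2D\times2D$ matrix
\[
\sum_{t,s\in B}J_{ts}(x'_t\otimes e_t)(x'_s\otimes e_s)^\T
\]
rounded to multiples of $n^{-3}$.

The three parts carry $O(N\ell_0\ln n)$, $O(N\sqrt n)$ and $O(ND^2\ln n/\ell)$ nats about $X$. Each of these is $O(N\sqrt n)$, so
\begin{equation}\label{eq:genie}
I(X;Y)\le I(X;Y\,|\,\Wc)+o(NP).
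\end{equation}
Finally, define
\begin{equation}
P_1:=(1+4\epsilon)\,j\,\snr\sqrt{n\Lambda},\qquad\Phi:=\sqrt{P_1}\,[x'_t\otimes g_t]_{t\in[N]},\qquad M:=\E[\Phi J\Phi^\T\,|\,\Wc].
\end{equation}
Then $\Phi^\T\Phi=P_1\bar R\circ G'$. The operator $\Phi J\Phi^\T$ is $P_1$ times the sum of the frame matrices, each conjugated by $\Id\otimes U_B$. These matrices are known from $\Wc_3$ up to rounding, and $\sum_{B'}\|U_B^\T U_{B'}\|^2\le1$. Hence
\begin{equation}\label{eq:conc}
\fro{\Phi J\Phi^\T-M}^2=O(P_1^2ND^2n^{-6})=o(N).
\end{equation}

\subsection{Reduction to a Gaussian channel}

Let $V$ be cell-diagonal with blocks $V_b$. Given $(X,\Wc)$, each unquantized output sequence has the law of $u+\theta+\theta'+v$. The four terms are independent centered Gaussian vectors, with respective covariances
\[
\Id+\snr\,R_1\circ G-V,\qquad\snr\,R_2\circ G,\qquad\snr\,R_3\circ G,\qquad V.
\]
By Lemma~\ref{lem:kernel}(ii), the first covariance is at least $\epsilon\Id$ for large $n$. We reveal $u$ to the receiver. Since $\theta$ is small, the quantizer can then be linearized. Let $\mathcal J(u)$ be cell-diagonal with blocks $\mathcal J_b(u_b)$, and define
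\begin{equation}
\mathsf O:=\bigl(u,\ \mathcal J(u)^{1/2}\theta+\sqrt{1-2\epsilon}\,z\bigr),\qquad z\sim\Nc(0,\Id_N).
\end{equation}

\begin{lemma}\label{lem:linear}
If $\mathsf O_1,\mathsf O_2,\dots$ are i.i.d.\ copies of $\mathsf O$ given $(X,\Wc)$, then
\[
I(X;Y\,|\,\Wc)\le I(X;\mathsf O_1,\dots,\mathsf O_n\,|\,\Wc)+o(NP).
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:linear}.
\end{proof}

The next lemma bounds the value of one more antenna. Let $n':=n+n^{2/3}$.

\begin{lemma}\label{lem:antenna}
Let $\Zc$ include $\Wc$ and be independent of $\mathsf O$ given $(X,\Wc)$. Uniformly in $\Zc$,
\[
n'I(X;\mathsf O\,|\,\Zc)\le\tfrac14\E\bigl\|\Phi^\T\Phi-\E[\Phi^\T\Phi\,|\,\Zc]\bigr\|_J^2+o(NP).
\]
\end{lemma}
\begin{proof}
If $A,A'\succeq c\,\Id$, Taylor's formula for $\ln\det$ gives
\[
D_{\mathrm{KL}}\bigl(\Nc(0,A)\,\|\,\Nc(0,A')\bigr)\le\fro{A-A'}^2/(4c^2).
\]
The information $I(X;\mathsf O\,|\,\Zc)$ is at most the mean divergence from the law that $\mathsf O$ would have if $G$ were replaced by $\E[G\,|\,\Zc]$. By the chain rule,
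\[
I(X;\mathsf O\,|\,\Zc)\le\frac{\snr^2}{4\epsilon^2}\E\fro{R_1\circ\Delta}^2+\frac{\snr^2}{4(1-2\epsilon)^2}\E\|R_2\circ\Delta\|_{\mathcal J(u)}^2.
\]
By \eqref{eq:delta} and Lemma~\ref{lem:kernel}(i), $n'$ times the first term is $O(N\sqrt n\ln\ln n)$.

Put $A=R_2\circ\Delta$ and expand
\[
\|A\|_{\mathcal J(u)}^2=\sum_{b,b'}\tr\bigl(\mathcal J_b(u_b)A_{bb'}\mathcal J_{b'}(u_{b'})A_{b'b}\bigr).
\]
By \eqref{eq:delta}, pairs of cells at distance less than $\ell_0/2$ contribute $O(N\ell_0/n^2)$. For the other pairs, condition on $(X,\Zc)$. The covariance of $(u_b,u_{b'})$ is at least $\epsilon\Id$, and it is uniformly within $o(1)$ of $\diag(\Sigma_b-V_b,\Sigma_{b'}-V_{b'})$. The two Gaussian laws are thus within $o(1)$ in total variation. With \eqref{eq:fisher} and \eqref{eq:adm}, we get
\[
\E\|A\|_{\mathcal J(u)}^2\le(j^2+o(1))\,\E\|A\|_J^2+O(N\ell_0/n^2).
\]
Let $A':=\sqrt\Lambda\,\bar R\circ(G'-\E[G'\,|\,\Zc])$. By \eqref{eq:approx}, \eqref{eq:delta} and \eqref{eq:JL}, $\E\fro{A-A'}^2=O(N/\sqrt n)$. To conclude, use
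\[
\|A\|_J^2\le(1+\epsilon)\|A'\|_J^2+(1+\epsilon^{-1})\|A-A'\|_J^2
\]
and $(1+\epsilon)/(1-2\epsilon)^2<(1+4\epsilon)^2$.
\end{proof}

\subsection{Interpolation}

Following the idea of~\cite{KXZ16}, we gradually exchange the antennas for a linear observation of the input.

\begin{lemma}\label{lem:interp}
Let $Q$ be a function of $\Wc$ with $0\preceq Q\preceq M$. Let $\mathsf L_s:=\sqrt s\,Q^{1/2}\Phi J^{1/2}+Z$, with $Z$ standard Gaussian. Then
\[
(1-o(1))\,I(X;\mathsf O_1,\dots,\mathsf O_n\,|\,\Wc)\le I(X;\mathsf L_1\,|\,\Wc)+\tfrac14\E\fro{M-Q}^2+o(NP).
\]
\end{lemma}
\begin{proof}
For $s\in[0,1]$, let $\Zc_s$ consist of $\Wc$, $\mathsf L_{1-s}$, and an independent Poisson number of copies of $\mathsf O$, with mean $sn'$. Put $\mathcal I(s):=I(X;\Zc_s\,|\,\Wc)$.

The I-MMSE relation~\cite{GSV05} states that $\frac{\mathrm d}{\mathrm ds}I(a;\sqrt s\,a+z)$ is half the minimum mean square error of $a$, for a square integrable vector $a$ and standard Gaussian $z$. Apply it conditionally and differentiate the Poisson weights:
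\[
\mathcal I'(s)=n'I(X;\mathsf O\,|\,\Zc_s)-\tfrac12\E\fro{Q^{1/2}(\Phi-\E[\Phi\,|\,\Zc_s])J^{1/2}}^2.
\]
Termwise differentiation is justified because $\Phi$ and, by Lemma~\ref{lem:antenna}, the information increments are bounded.

Let $\tilde\Phi$ be a conditionally independent copy of $\Phi$ given $\Zc_s$. By Lemma~\ref{lem:antenna}, up to a negligible term,
\begin{align*}
\mathcal I'(s)&\le\tfrac14\E\bigl[\fro{\Phi J\Phi^\T}^2-\fro{\Phi J\tilde\Phi^\T}^2\bigr]-\tfrac12\E\langle Q,\Phi J\Phi^\T-\Phi J\tilde\Phi^\T\rangle\\
&=\tfrac14\E\fro{\Phi J\Phi^\T-Q}^2-\tfrac14\E\fro{\Phi J\tilde\Phi^\T-Q}^2.
\end{align*}
Drop the last term, use \eqref{eq:conc}, and integrate over $s$. At $s=1$ there are at least $n$ copies with probability $1-o(1)$.
\end{proof}

\subsection{Evaluation of the bound}

Let $\lambda:=\max\{\lambda_*,P_1/\nt\}$, $\kappa:=1/\lambda$, $p(y):=\min\{y/2,\kappa\}$, and
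\begin{gather*}
\phi_1(x):=\tfrac12\max_{y\ge0}\{\ln(1+xy)-\kappa y\},\qquad\phi_2(y):=\tfrac14p(y)^2-\tfrac\kappa2p(y),\\
\alpha:=\tfrac12(\kappa-\kappa^3),\qquad\beta:=\ln\lambda-1+\tfrac34\kappa^2.
\end{gather*}
We have $\beta\ge0$, with equality if $\lambda=\lambda_*$. Checking the two cases for $\lambda$ gives
\begin{equation}\label{eq:F}
\beta\nt+(\alpha+\kappa/2)P_1=F(\nt,P_1).
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $\mathsf C\succeq0$ have size $m$, and let $\mathsf C^0$ be its block-diagonal part for some partition of the coordinates. Then
\[
\tr\phi_1(\mathsf C)+\tr\phi_2(\mathsf C^0)\le\beta m+\alpha\tr\mathsf C-\frac{\kappa}{160}\fro{\sqrt{\mathsf C}-\sqrt{\mathsf C^0}}^2.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:scalar}.
\end{proof}

The last term penalizes inputs that are correlated in time. To express this penalty, define for symmetric $A$
\begin{equation}\label{eq:huber}
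\Hc(A):=\max_{Y=Y^\T,\ \|Y\|\le1}\bigl\{\tr(YA)-\tfrac12\fro Y^2\bigr\}.
\end{equation}
This is the sum over the eigenvalues $x$ of $A$ of the Huber function, which equals $x^2/2$ for $|x|\le1$ and $|x|-\frac12$ otherwise. It satisfies
\begin{equation}\label{eq:huberprop}
\Hc(A+A')\le\Hc(A)+\|A'\|_*,\qquad\Hc(Z\circ A)\le c^2\,\Hc(A),
\end{equation}
where $Z\succeq0$ has diagonal entries at most $c$ and $c\ge1$. Indeed, $Y\mapsto(Z/c)\circ Y$ contracts both norms in \eqref{eq:huber}, and $\Hc(cA)\le c^2\Hc(A)$.

With $\Omega:=[\cos\omega(t-s)]_{t,s\in[K]}$, let
\begin{align}
\sigma_b&:=\Hc(\Gamma_b-\Id)+K-\tr\Gamma_b\ \ge0,\\
\Ec_b&:=\tr\bigl((J_b-\Id)(\Omega\circ\Gamma_b)\bigr)+(1+2\,\snr)\sum_{t\in b}(J_{tt}-1)_+.
\end{align}
Here $\sigma_b$ measures how far the input is from white, and $\Ec_b$ measures what it gains by coloring its own interference.

\begin{proposition}[Capacity upper bound]\label{prop:ub}
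For every input and every $(j,J)$ satisfying \eqref{eq:adm},
\[
\frac1NI(X;Y)\le F(\nt,P_1)+\frac{\kappa P_1}{N}\sum_b\E\Bigl[\frac{\Ec_b}2-\frac{\sigma_b}{480}\Bigr]+o(P).
\]
\end{proposition}
\begin{proof}
Let $\mathsf C_b$ have the $D\times D$ blocks $\mathsf C_{ts}:=P_1\E[x'_t(x'_s)^\T\,|\,\Wc]$, $t,s\in b$, and let $\mathsf C_b^0$ be its block-diagonal part. Put $\Gamma'_b:=\E[G'_b\,|\,\Wc]$. Choose
\[
Q:=M-\sum_{t\in[N]}p(\mathsf C_{tt})\otimes g_tg_t^\T.
\]
Since $J\succeq\frac12\Id$, we have $M\succeq\frac12\sum_t\mathsf C_{tt}\otimes g_tg_t^\T$, so $0\preceq Q\preceq M$. By \eqref{eq:frame},
\begin{equation}\label{eq:resid}
\fro{M-Q}^2=\sum_{t,s}\bar R_{ts}^2\tr\bigl(p(\mathsf C_{tt})p(\mathsf C_{ss})\bigr)\le(1+o(1))\sum_t\tr p(\mathsf C_{tt})^2.
\end{equation}

Given $\Wc$, the columns of $\mathsf L_1$ in cell $b$ are a linear map of $(\sqrt{P_1}x'_t)_{t\in b}$ plus noise. Let $\mathsf T_b$ be the Gram matrix of that map, so that $\tr\mathsf T_b=\sum_{t\in b}J_{tt}\langle Q,\Id\otimes g_tg_t^\T\rangle$. Apply the Gaussian entropy bound, and then Hadamard's inequality in an eigenbasis of $\mathsf C_b$:
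\begin{equation}\label{eq:lin}
I(X;\mathsf L_1\,|\,\Wc)\le\sum_b\tfrac12\E\ln\det(\Id+\mathsf C_b\mathsf T_b)\le\sum_b\E\bigl[\tr\phi_1(\mathsf C_b)+\tfrac\kappa2\tr\mathsf T_b\bigr].
\end{equation}
Because $0\preceq Q\preceq M$,
\[
\sum_b\tr\mathsf T_b\le\sum_{t\in\mathbb Z}\langle Q,\Id\otimes g_tg_t^\T\rangle+\sum_{t\in[N]}(J_{tt}-1)_+\langle M,\Id\otimes g_tg_t^\T\rangle.
\]
In the second sum, $\langle M,\Id\otimes g_tg_t^\T\rangle\le\|J\|P_1\sum_s\bar R_{ts}^2$. For the first sum, apply \eqref{eq:frame} to the eigenvectors of the $2\times2$ matrices
\[
\sum_{s,s'\in b}J_{ss'}\tr(\mathsf C_{ss'})\,e_se_{s'}^\T\succeq0,
\]
whose traces are $P_1\tr(J_b(\Omega\circ\Gamma'_b))$. By \eqref{eq:JL}, $\E\|\Gamma'_b-\Gamma_b\|_*=o(1)$. Therefore
\begin{equation}\label{eq:T}
\sum_b\E\tr\mathsf T_b\le\sum_b\E\bigl[P_1(\tr\Gamma'_b+\Ec_b)-\tr p(\mathsf C_b^0)\bigr]+o(NP).
\end{equation}

Put $H:=\sqrt{\mathsf C_b}-\sqrt{\mathsf C^0_b}$ and $\eta_b:=\fro H^2/P_1$. Combine \eqref{eq:genie}, Lemmas~\ref{lem:linear} and~\ref{lem:interp}, \eqref{eq:resid}--\eqref{eq:T} and Lemma~\ref{lem:scalar}. Up to a negligible term,
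\begin{align*}
I(X;Y)&\le\sum_b\E\bigl[\beta KD+(\alpha+\tfrac\kappa2)P_1\tr\Gamma'_b+\tfrac\kappa2P_1\Ec_b-\tfrac{\kappa}{160}P_1\eta_b\bigr]\\
&\le NF(\nt,P_1)+\kappa P_1\sum_b\E\Bigl[\frac{\Ec_b}{2}-\frac{\eta_b+K-\tr\Gamma'_b}{160}\Bigr].
\end{align*}
The second line uses \eqref{eq:F}, $D\le\nt$ and $\tr\Gamma'_b\le K$.

It remains to compare the penalty with $\sigma_b$. We have $\mathsf C_b-\mathsf C_b^0=H^2+H\sqrt{\mathsf C_b^0}+\sqrt{\mathsf C_b^0}H$ and $\tr\mathsf C_{tt}\le P_1$. So for symmetric $Y$ with $\|Y\|\le1$,
\[
\tr\bigl(Y(\Gamma'_b-\diag\Gamma'_b)\bigr)=\frac{\tr((Y\otimes\Id)(\mathsf C_b-\mathsf C_b^0))}{P_1}\le\eta_b+2\fro Y\sqrt{\eta_b}\le3\eta_b+\tfrac12\fro Y^2.
\]
Thus $\Hc(\Gamma'_b-\Id)\le3\eta_b+K-\tr\Gamma'_b$. By \eqref{eq:huberprop}, $\E\sigma_b\le3\E[\eta_b+K-\tr\Gamma'_b]+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The lower bound is Proposition~\ref{prop:lb}. By \eqref{eq:fisher}, the choice $j=\chi/(1-3\epsilon)$, $J=\Id$ satisfies \eqref{eq:adm}. It gives $\Ec_b=0$ and $P_1=\frac{1+4\epsilon}{1-3\epsilon}(1+\snr)P$. In Proposition~\ref{prop:ub}, let $N\to\infty$, then $n\to\infty$, then $\epsilon\to0$. The error $o(P)$ is $o(F(\nt,P))$ because $\liminf\nt/P>0$.
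\end{proof}

\section{Low SNR regime and white signaling}\label{sec:low}

The factor $1+\snr$ arose because the choice $j\approx\chi$ ignores the interference between streams. To account for it, take $j:=\chi/(1+\snr)$, so that $P_1=(1+4\epsilon)P$.

\begin{lemma}\label{lem:fisher}
For this $j$ and large $n$, there is a $J$ satisfying \eqref{eq:adm} such that
\[
\Ec_b\le36\,\snr(1+\snr)^4\sigma_b+c_{\snr}\,\epsilon K,
\]
where $c_{\snr}$ depends only on $\snr$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:fisher}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Proposition~\ref{prop:ub} and Lemma~\ref{lem:fisher} give
\[
\frac1NI(X;Y)\le(1+4\epsilon)F(\nt,P)+\Bigl(18\,\snr(1+\snr)^4-\frac1{480}\Bigr)\frac{\kappa P_1}{N}\sum_b\E\sigma_b+c_{\snr}\epsilon P+o(P).
\]
If $\snr\le10^{-4}$, the second term is nonpositive for every input. If the inputs are locally white, then $\frac1N\sum_b\E\sigma_b\to0$ by \eqref{eq:white}, since $K$ is fixed and $\Hc(A)\le\frac12\fro A^2$. In both cases, let $n\to\infty$ and then $\epsilon\to0$. Proposition~\ref{prop:lb} supplies the matching lower bound.
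\end{proof}

\section{Discussions}\label{sec:disc}

\subsection{Block fading vs.\ stationary fading}

No fixed block length $T$ reproduces the behavior of the Clarke--Jakes channel for large arrays. Under block fading, at most $T$ transmit antennas are useful and the capacity is logarithmic in $n$. Here the capacity grows as $\sqrt{n\ln n}$, and so does the number of streams that we use to reach it. The receiver of Section~\ref{sec:lb} correlates samples only at lags between roughly $\sqrt n$ and $n$. These lags are far beyond the coherence time, and the block model sets the corresponding correlations to zero.

The same fact limits the scope of the result. It needs the fading to be stationary over about $n$ symbols, and our error terms decay only logarithmically. Theorem~\ref{thm:main} describes the limit and should not be used as a numerical approximation for moderate arrays.

\subsection{Open problems and extensions}

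For $\snr>\snr_0$, we have determined the leading constant of the unrestricted capacity only up to the factor $1+\snr$. By part~(c), any improvement on $F(\nt,P)$ must come from inputs that are not locally white. Such a gain is conceivable: the useful signal sits at the two edges of the Doppler spectrum, while the interference fills the whole band. The constant term for block fading with $T>3$, left open in~\cite{YC24}, is a separate question that we do not settle. Other natural directions are complex inputs, multi-bit quantizers, and the exact constant for other Doppler spectra.

\appendix

\subsection{Proof of Lemma~\ref{lem:spectrum}}\label{app:spectrum}

Let $\Pi:=\tilde R\circ\tilde R$. By \eqref{eq:bessel}, its entries are $O(1/L)$ and its row sums are at most $1+o(1)$. The row sums tend to $1$ uniformly for $N/\ln n\le t\le N-N/\ln n$. Also, $\|R\|$ and $\|\tilde R\|$ are $O(\sqrt N)$.

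For standard Gaussians $w,w'$ with correlation $c$, let $\varrho(c):=\E\psi(w)\psi(w')$. By the Hermite expansion, $\varrho$ is an odd power series with nonnegative coefficients that sum to one. In particular, $\varrho(c)=\chi_\psi c+O(|c|^3)$.

\subsubsection{The signal}
The matrix $\bar A:=\E[A\,|\,\Xi]$ has entries $\sqrt n\tilde R_{ts}\varrho(\gamma r_{t-s}G_{ts})$. The cubic remainder has absolute row sums $O(\sqrt n/L)$. Thus $\bar A=\lambda_nd\,\Pi\circ G+o(1)$ in operator norm. Since $\E G_{ts}^2=1/d$ for $t\ne s$, and $d/L\to0$, we get $\E\fro{\bar A}^2=o(N)$.

Given $\xi_t$, the $t$th entry of $d(\Pi\circ G)\zeta$ is a sum of independent terms. Its mean is $\zeta_t(\sum_s\Pi_{ts})\E\|\xi_1\|/\|\xi_t\|$, and its variance is at most $3d\sum_s\Pi_{ts}^2=O(d/L)$. With $a:=\zeta/\sqrt N$, it follows that, in probability,
\begin{equation}\label{eq:signal}
\fro{\bar A}^2/N\to0,\qquad\|\bar Aa-\lambda a\|\to0.
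\end{equation}

\subsubsection{The noise}
Given $\Xi$, the vector $w_i$ has covariance $\Sigma=\Id+\gamma(R\circ G-\Id)$. We first show that $\|\Sigma-\Id\|\to0$ in probability. Condition on the absolute values of the entries of $\Xi$. Then
\[
R\circ G=\sum_{\mu=1}^d\diag(X_{\mu\cdot})\,R\,\diag(X_{\mu\cdot})
\]
is a sum of independent positive semidefinite matrices, and its mean is $\Id$. With probability tending to one, each term has norm at most $\tau=O(\sqrt N\ln n/d)=O(\ln^{-3/2}n)$. For such a sum and $\delta\in(0,1)$, the matrix Chernoff inequality~\cite{T12} bounds the probability that $\|R\circ G-\Id\|\ge\delta$ by $2Ne^{-\delta^2/(3\tau)}$. This tends to zero.

Now fix $\Xi$ with $\|\Sigma-\Id\|\le\delta_n$, for a suitable deterministic $\delta_n\to0$. The estimates below are conditional on $\Xi$ and uniform over such $\Xi$. Write $A=\bar A+\sum_iW_i$, where $W_i$ is the centered version of $n^{-1/2}D_i\tilde RD_i$. The $W_i$ are i.i.d., and $\|W_i\|=O(\sqrt{N/n})=o(1)$.

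Couple $w_1=\Sigma^{1/2}w'$ with $w'\sim\Nc(0,\Id)$. Put $v=\psi[w_1]$, $v'=\psi[w']$, $D'=\diag v'$ and $W'=n^{-1/2}D'\tilde RD'$. The covariance of $v-v'$ is $\varrho[\Sigma]-2\varrho[\Sigma^{1/2}]+\Id$, and its operator norm is $o(1)$. On the diagonal, this follows from the continuity of $\varrho$ at $1$. Off the diagonal, it follows from the power series and $\|E\circ E'\|\le\|E\|\|E'\|$.

For a unit vector $q$, let $f_t:=(\tilde R_{ts}q_s)_s$, so that $\sum_t\|f_t\|^2\le2$. Since $\E W'=0$,
\[
n\E\|(W_1-W')q\|^2\le2\sum_t\E\bigl[v_t^2|f_t^\T(v-v')|^2+(v_t-v'_t)^2|f_t^\T v'|^2\bigr]=o(1).
\]
The first part uses the covariance bound. The second uses Cauchy--Schwarz and $\E|f_t^\T v'|^4=O(\|f_t\|^4)$.

The entries of $v'$ are i.i.d.\ and $\tilde R$ has zero diagonal. For unit vectors $q,q'$ and a complex matrix $E$, direct calculation gives
\[
n\E|q^\T W'q'|^2=O(1/L),\qquad n\E[W'EW']=\Dc(E)+\Pi\circ E^\T,
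\]
where $\Dc(E):=\diag(\sum_s\Pi_{ts}E_{ss})_t$. By Cauchy--Schwarz, the absolute row and column sums of $\Pi\circ E^\T$ are $O(\|E\|/\sqrt L)$. Transferring these facts to $W_1$, we obtain, uniformly,
\begin{equation}\label{eq:noise}
n\E\|W_1q\|^2=O(1),\quad n\E|q^\T W_1q'|^2=o(1),\quad\|n\E[W_1EW_1]-\Dc(E)\|=o(1)\|E\|.
\end{equation}

\subsubsection{The resolvent}
We use the standard leave-one-out argument. Fix $z$ with $\operatorname{Im}z\ge4$. Let $\Gc=(z-A)^{-1}$, $\Gc_1=(z-A+W_1)^{-1}$ and $\bar\Gc=\E[\Gc\,|\,\Xi]$. These have norm at most $\frac14$, the matrix $\Gc_1$ is independent of $W_1$, and
\[
\Gc=\Gc_1+\Gc_1W_1\Gc_1+\Gc_1W_1\Gc W_1\Gc_1.
\]
By the Efron--Stein inequality, \eqref{eq:noise} and $\|W_1\|=o(1)$, each $\Gc_{tt}$ has variance at most $n\E|(\Gc-\Gc_1)_{tt}|^2=o(1)$.

Next, $(z-\bar A)\bar\Gc-\Id=n\E[W_1\Gc]$. Insert the expansion of $\Gc$. The term of degree one in $W_1$ vanishes. Between unit vectors $q,q'$, the term of degree three is at most $o(1)\,n\E[\|W_1q\|\|W_1\Gc_1q'\|]=o(1)$. The term of degree two is $\E[\Dc(\Gc)\Gc]+o(1)$, by \eqref{eq:noise} and $\|\Gc-\Gc_1\|=o(1)$. The variance bound then gives, in operator norm,
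\begin{equation}\label{eq:dyson}
\bigl(z-\bar A-\Dc(\bar\Gc)\bigr)\bar\Gc=\Id+o(1).
\end{equation}
Its diagonal reads
\[
\bar\Gc_{tt}-m=m\bigl[(\Dc(\bar\Gc)_{tt}-m)\bar\Gc_{tt}+(\bar A\bar\Gc)_{tt}\bigr]+o(1).
\]
Let $\delta$ be the root mean square over $t$ of $|\bar\Gc_{tt}-m|$. By the row sums of $\Pi$, that of $|\Dc(\bar\Gc)_{tt}-m|$ is at most $2\delta+o(1)$. With \eqref{eq:signal}, we get $\delta\le\delta/8+o(1)$ in probability. Hence $\frac1N\tr\bar\Gc\to m$.

By Cauchy--Schwarz and $\E\zeta_t^4=3$, we also have $\|(\Dc(\bar\Gc)-m)a\|\to0$. Multiply \eqref{eq:dyson} by $a$ on both sides and use \eqref{eq:signal}. This gives $a^\T\bar\Gc a\to1/(z-\lambda-m)$ in probability. Both limits hold in expectation by uniform integrability. Convergence of the Stieltjes transforms on $\operatorname{Im}z\ge4$ implies the claimed weak convergence. \qed

\subsection{Proof of Lemma~\ref{lem:kernel}}\label{app:kernel}

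Let $\nu=f_D-|f|$, so that $S^2=1/(\pi^2\nu(2f_D-\nu))$ in the band. Let $R_1,R_2,R_3$ correspond to the restrictions $S_1,S_2,S_3$ of $S$ to $\nu>1/\ell$, $1/n<\nu\le1/\ell$ and $\nu\le1/n$.

(i) The bounds on $r_0^{(2)}$ and $r_0^{(3)}$ follow by integration. Split $S_1$ at $\nu=1/\ell_0$. The part with $\nu\le1/\ell_0$ has squared $L^2$ norm $O(\ln(\ell/\ell_0))=O(\ln\ln n)$. The other part has total variation $O(\sqrt{\ell_0})$, so its Fourier coefficients are $O(\sqrt{\ell_0}/|k|)$. Their squares sum to $O(1)$ over $|k|>\ell_0$.

(ii) Choose a continuous even $S_0$ with $0\le S_0\le S$ that vanishes near $\pm f_D$ and has integral at least $1-\epsilon/2$. For large $n$, $S_0\le S_1$. A Fej\'er mean of $S_0$ of sufficiently high order $k_0$ is nonnegative and uniformly within $\min\{\epsilon/2,\epsilon/\snr\}$ of $S_0$. By the Fej\'er--Riesz theorem, it is the spectrum of a real moving average in which each innovation affects $k_0+1$ consecutive symbols. Keep only the innovations that affect a single cell, and let $R_0$ be the resulting covariance. Discarding innovations decreases the covariance. The trace on each cell is at least $(K-k_0)(1-\epsilon)$, so $K\ge k_0/\epsilon$ suffices.

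(iii) We have $r^{(2)}_k=\operatorname{Re}(\rho_ke^{\mathrm i\omega k})$, where
\[
\rho_k:=2\int_{1/n}^{1/\ell}S(f_D-\nu)e^{-2\pi\mathrm i\nu k}\,\mathrm d\nu.
\]
Take the complex functions on $[1/n,1/\ell]$ with the real inner product
\[
\langle\varphi,\varphi'\rangle=\frac{2}{\sqrt\Lambda}\operatorname{Re}\int\varphi\,\overline{\varphi'}\,S(f_D-\nu)\,\mathrm d\nu.
\]
Identify $\R^2$ with $\mathbb C$ and let $U_Bv:=ve^{-2\pi\mathrm i\nu\ell B}$. Then
\[
\sqrt\Lambda\,\langle U_Bv,U_{B'}v'\rangle=\operatorname{Re}(v\,\overline{v'}\rho_{\ell(B-B')}).
\]
Parseval's identity on an interval of length $1/\ell$ gives
\[
\ell\sum_B|\rho_{\ell B}|^2=4\int_{1/n}^{1/\ell}S(f_D-\nu)^2\,\mathrm d\nu\sim2\Lambda.
\]
This proves the bound on $\sum_{B'}\|U_B^\T U_{B'}\|^2$. Since $e^{2\mathrm i\omega}\ne1$, the sum of $(\operatorname{Re}(ce^{-\mathrm i\omega s}))^2$ over a frame is $|c|^2(\ell/2+O(1))$. This proves \eqref{eq:frame}.

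Finally, $t-s$ differs from $\ell(B(t)-B(s))$ by less than $\ell$. By Cauchy--Schwarz and Parseval's identity, the left side of \eqref{eq:approx} is at most
\[
\ell(2\ell+1)\sum_k|\rho_{k+1}-\rho_k|^2=O\Bigl(\ell^2\int_0^{1/\ell}\nu\,\mathrm d\nu\Bigr)=O(1).
\]
\qed

\subsection{Proof of Lemma~\ref{lem:linear}}\label{app:linear}

Consider first the 1-bit channel. For one antenna and one cell, drop the indices and write $y=\sign(u+\vartheta+v)$, with $\vartheta=\theta+\theta'$. Replace $\vartheta$ by
\[
\tilde\vartheta:=\vartheta\,\ind\bigl(\|u\|\le\ln n,\ \|\vartheta\|\le n^{-1/10}\bigr).
\]
By Lemma~\ref{lem:kernel}(i), this changes $y$ with probability smaller than any power of $1/n$. By Fano's inequality, the total mutual information changes by $o(N)$.

Condition on $\Wc$ and on the vectors $u$ of all antennas. Let $p_\vartheta$ be the law of $y$, and define the vector
\[
\mathsf m(\vartheta):=\frac{p_\vartheta}{p_0}-1=\E\bigl[e^{\vartheta^\T V^{-1}v-\tau/2}-1\,\big|\,y\bigr]\in L^2(p_0),\qquad\tau:=\vartheta^\T V^{-1}\vartheta,
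\]
where the conditional expectation is taken under $\vartheta=0$. Its linear part $\mathsf A\vartheta:=\E[\vartheta^\T V^{-1}v\,|\,y]$ satisfies $\mathsf A^\T\mathsf A=\mathcal J_b(u)$. Conditional expectation contracts $L^2$, so
\begin{equation}\label{eq:m}
\|\mathsf m(\vartheta)\|^2\le e^\tau-1,\qquad\|\mathsf m(\vartheta)-\mathsf A\vartheta\|^2\le e^\tau-1-\tau.
\end{equation}
If $\|u\|\le\ln n$, every orthant contains a unit ball within distance $O(\ln n)$ of $u$. Then
\[
\|V^{-1/2}\E[v\,|\,y]\|^2\le2\ln(1/p_0(y))=O(\ln^2n).
\]
By Jensen's inequality, $p_{\tilde\vartheta}\ge(1-o(1))p_0$ uniformly.

We claim that the Gaussian channel $\tilde\vartheta\mapsto\mathsf m(\tilde\vartheta)+\sqrt{1-\epsilon}\,z$ is less noisy than $\tilde\vartheta\mapsto y$, in the sense of~\cite{KM77}. Take two laws of $\tilde\vartheta$, and let $\delta$ be the difference between their means of $\mathsf m$. The divergence between the corresponding laws $p,p'$ of $y$ is at most
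\[
\frac12\sum_y\frac{(p-p')^2}{\min\{p,p'\}}\le\frac{1+o(1)}2\|\delta\|^2.
\]
For the Gaussian channel, apply the Donsker--Varadhan formula to multiples of $\langle\delta,\cdot\rangle$. By Hoeffding's lemma and $\|\mathsf m\|=o(1)$, the divergence is at least $\|\delta\|^2/(2(1-\epsilon+o(1)))$. This proves the claim for large $n$.

Mutual information is an average of such divergences. So we can replace the outputs by their Gaussian versions one at a time, conditioning on all the others, without decreasing the information about $X$.

Write $\mathsf m(\tilde\vartheta)=\mathsf A\theta+\mathsf e$. By \eqref{eq:m} and Lemma~\ref{lem:kernel}(i),
\[
\E\|\mathsf e\|^2=O\bigl(\E\|\vartheta\|^4+\E\|\tilde\vartheta-\theta\|^2\bigr)=O(n^{-1/2}).
\]
The Gaussian output is the sum of $\mathsf A\theta+\sqrt{1-2\epsilon}\,z_1$ and $\mathsf e+\sqrt\epsilon\,z_2$, with independent noises. Reveal both. Together with the vectors $u$, the first terms are equivalent to $\mathsf O_1,\dots,\mathsf O_n$. The second terms add at most $\sum\E\|\mathsf e\|^2/(2\epsilon)=O(N\sqrt n)$ nats, where the sum is over antennas and cells.

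For the unquantized channel, subtract $u$ and multiply by $V^{-1/2}$. The last paragraph then applies with $\mathsf A=V^{-1/2}$ and $\mathsf e=V^{-1/2}\theta'$. \qed

\subsection{Proof of Lemma~\ref{lem:scalar}}\label{app:scalar}

We will find a function $k$ such that, for all $x,y\ge0$,
\begin{equation}\label{eq:two}
\beta+\alpha y-\phi_2(y)+k(y)(x-y)-\phi_1(x)\ge\frac\kappa{160}(\sqrt x-\sqrt y)^2.
\end{equation}
The lemma then follows as in the proof of Klein's inequality. Let $x$ and $y$ range over the eigenvalues of $\mathsf C$ and $\mathsf C^0$, multiply by the squared inner product of the corresponding eigenvectors, and sum. The term $\tr[k(\mathsf C^0)(\mathsf C-\mathsf C^0)]$ vanishes because $k(\mathsf C^0)$ is block diagonal.

We have $\phi_1(x)=\frac12(\ln\frac x\kappa-1+\frac\kappa x)$ for $x\ge\kappa$, and $\phi_1(x)=0$ otherwise. This function is convex on $[0,2\kappa]$ and concave afterwards. Its tangent at $\lambda$ is $\beta_0+\alpha x$, where
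\[
\beta_0:=\beta+\tfrac14\kappa^2=\ln\lambda-1+\lambda^{-2}\ge\tfrac14\lambda_*^{-2}\ge\tfrac1{40}.
\]
Let $\delta(x):=\beta_0+\alpha x-\phi_1(x)$. Note that $\kappa^2\le0.1764$. For $x\ge\lambda/2$,
\[
\delta''(x)=\frac{1-2\kappa/x}{2x^2}\ge\frac{1-4\kappa^2}{2x^2}\ge\frac1{7x^2},
\]
so $\delta(x)\ge\frac17(\kappa x-1-\ln\kappa x)\ge\frac17(\sqrt{\kappa x}-1)^2$. In particular, $\delta(\lambda/2)\ge\frac17(\ln2-\frac12)\ge\frac1{40}$. The function $\delta$ is concave on $[0,2\kappa]$ and decreasing on $[2\kappa,\lambda]$, so $\delta\ge\frac1{40}$ on $[0,\lambda/2]$. Hence, for all $x\ge0$,
\[
\delta(x)\ge\delta_0(x):=\frac\kappa{40}(\sqrt x-\sqrt\lambda)^2.
\]

If $y\ge2\kappa$, then $\phi_2(y)=-\kappa^2/4$. Take $k(y)=\alpha-\frac12\delta_0'(y)$. By convexity of $\delta_0$, the left side of \eqref{eq:two} is
\[
\delta(x)-\tfrac12\delta_0'(y)(x-y)\ge\tfrac12\bigl(\delta_0(x)+\delta_0(y)\bigr)\ge\frac\kappa{160}(\sqrt x-\sqrt y)^2.
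\]

If $y<2\kappa$, then $\phi_2(y)\le-\kappa y/8$. So $\beta+\alpha y-\phi_2(y)\ge\alpha_1y$, with $\alpha_1:=\alpha+\beta_0/(2\kappa)$. We claim that
\[
\alpha_1x-\phi_1(x)=\beta_0\Bigl(\frac x{2\kappa}-1\Bigr)+\delta(x)\ge\frac{\kappa x}{50}.
\]
On $[2\kappa,\lambda/2]$, this follows from $\delta\ge\frac1{40}$. For $x\ge\lambda/2$, the first term is at least $(1-4\kappa^2)x/(80\kappa)\ge\kappa x/50$. On $[0,2\kappa]$, it follows from the two endpoints by concavity. With $k(y)=\alpha_1-\kappa/100$, the left side of \eqref{eq:two} is at least $\kappa(x+y)/100$, which suffices. \qed

\subsection{Proof of Lemma~\ref{lem:fisher}}\label{app:fisher}

Drop the cell index and write $\mathsf s=\snr$. In this proof, the constants in $O(\cdot)$ depend only on $\mathsf s$. Define
\[
\bar E:=\bar J/j-\Id,\qquad E:=\max\{\bar E,-\gamma/2\},\qquad J:=\Id+E,
\]
where the maximum acts on eigenvalues. By \eqref{eq:fisher} and the bound on $\epsilon$, we have $\|E\|\le2\mathsf s$. Thus \eqref{eq:adm} holds.

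\subsubsection{The trace of $\bar E$}
By Lemma~\ref{lem:kernel}(ii), $\Sigma-V\succeq0$ has trace $O(\epsilon K)$. Also, $R_1\to R$ on a cell. So \eqref{eq:fisher} gives, for large $n$,
\[
\tr\bar J/j\le(1+\mathsf s)\tr V^{-1}\le\tr(\Id+\gamma A)^{-1}+O(\epsilon K),\qquad A:=R\circ(\Gamma-\Id)\succeq-\Id.
\]
For $x\ge-1$, we have $(1+\gamma x)^{-1}\le1-\gamma x+\mathsf s\min\{x^2,|x|\}$. Since $\tr A=\tr\Gamma-K$ and $\Hc(A)\le\Hc(\Gamma-\Id)$,
\begin{equation}\label{eq:trE}
\tr\bar E\le2\mathsf s\sigma+O(\epsilon K).
\end{equation}

\subsubsection{A lower bound on $\bar E$}
The matrix $\bar J$ is the covariance of the score of the pair $(u,y)$. Let $\hat y$ be the output with its entries scaled to unit variance, and let $\Upsilon$ be its covariance. The cross-covariance of the score and $\hat y$ is the derivative of $\E\hat y$ in $\vartheta$, which is $\mathsf D:=\diag(\sqrt{\chi/\Sigma_{tt}})$. The score minus $\mathsf D\hat y$ has a positive semidefinite covariance. Therefore
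\[
\bar J\succeq\mathsf D^2-\mathsf D(\Upsilon-\Id)\mathsf D,\qquad\text{and}\qquad\mathsf D^2\succeq j\,\Id.
\]
By the arcsine law, $\Upsilon-\Id=\mathsf s\,Z\circ(\Gamma-\diag\Gamma)$, where
\[
Z_{ts}=\frac{r^{(1)}_{t-s}}{\sqrt{\Sigma_{tt}\Sigma_{ss}}}\ \upsilon\Bigl(\frac{\mathsf s\,r^{(1)}_{t-s}\Gamma_{ts}}{\sqrt{\Sigma_{tt}\Sigma_{ss}}}\Bigr).
\]
Here $\upsilon(c)=\frac2\pi\frac{\arcsin c}{c}$ for the 1-bit channel, and $\upsilon=1$ for the unquantized one. In both cases, $\upsilon$ has nonnegative Taylor coefficients and $\upsilon(1)=1$. So $Z':=\mathsf DZ\mathsf D/j$ is positive semidefinite, with diagonal entries at most $1+\mathsf s$.

We have shown that $\bar E+\mathsf s\,Z'\circ(\Gamma-\diag\Gamma)\succeq0$. This matrix has the same diagonal as $\bar E$. Hence $\bar E_{tt}\ge0$, and its nuclear norm is $\tr\bar E$. By \eqref{eq:huberprop}, $\Hc(\Gamma-\diag\Gamma)\le\sigma$. Using \eqref{eq:huberprop} again, with \eqref{eq:trE},
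\[
\Hc(\bar E/\mathsf s)\le\tr\bar E/\mathsf s+(1+\mathsf s)^2\sigma\le\bar\sigma:=3(1+\mathsf s)^2\sigma+O(\epsilon K),
\]
where the last term is taken nonnegative.

\subsubsection{Conclusion}
For $|x|\ge\gamma/(2\mathsf s)$, the Huber function is at least $|x|/(4(1+\mathsf s))$. So $\tr(E-\bar E)\le4\mathsf s(1+\mathsf s)\bar\sigma$. Since $E_{tt}\ge\bar E_{tt}\ge0$,
\[
\sum_t(J_{tt}-1)_+=\tr E\le5\mathsf s(1+\mathsf s)\bar\sigma.
\]
For $|x|\le2$, the Huber function is at least $x^2/4$. So $\fro{E/\mathsf s}^2\le4\Hc(E/\mathsf s)\le4\bar\sigma$. Take $Y=E/(2\mathsf s)$ in \eqref{eq:huber}, and note that $\Omega\succeq0$ has unit diagonal. This gives
\[
\tr\bigl(E(\Omega\circ\Gamma)\bigr)=\tr E+\tr\bigl(E(\Omega\circ(\Gamma-\Id))\bigr)\le\tr E+2\mathsf s(\sigma+\bar\sigma/2)\le\tr E+2\mathsf s\bar\sigma.
\]
Therefore $\Ec\le2(1+\mathsf s)\tr E+2\mathsf s\bar\sigma\le12\,\mathsf s(1+\mathsf s)^2\bar\sigma$, as claimed. \qed

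\end{document}
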